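\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\Gt}{G_{(2)}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\INN}{\mathrm{INN}}
\newcommand{\AUT}{\mathrm{AUT}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\act}[2]{{}^{#1}{#2}}

\begin{document}

\title{The inner automorphism 3-group\\ in terms of the group of arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segal's model of the universal bundle of a group is itself a group. Roberts and Schreiber proved the analogue for a strict 2-group $\Gt$: its inner automorphism 3-group $\INN_0(\Gt)$ is contractible, is the middle term of an exact sequence
\[ \Gt\longrightarrow\INN_0(\Gt)\longrightarrow\B\Gt\,, \]
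and corresponds to the mapping cone of the identity of $\Gt$. We give a short proof of these results, including the Lie case. In suitable coordinates the product of the 3-group is componentwise, and its 2-crossed module is the kernel sequence of the target homomorphism of $\Gt$.
\end{abstract}

\tableofcontents

\section{Introduction}

A principal bundle with a structure 2-group ought to be pulled back from a universal one, with contractible total space. For a strict 2-group $\Gt$, Roberts and Schreiber \cite{RS} found such a total space among the symmetries of $\Gt$: it is a 3-group $\INN_0(\Gt)$ of inner automorphisms. Their proof expresses the compositions, whiskerings and products of its cells in the crossed module of $\Gt$, and then extracts a Peiffer lifting from pasting diagrams. We show that almost all of this calculation can be avoided. The reason is already visible for groups.

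\paragraph{The argument for ordinary groups.}
The groupoid $\INN(G)$, whose nerve is Segal's $EG$ \cite{Segal}, has one morphism $q\to q'$ for each pair of elements of $G$. If this morphism is labelled by $q$ and the acting element $q'q^{-1}$, the product of morphisms is semidirect. If it is labelled by its endpoints $[q,q']$, the product is that of $G\times G$. Moreover, no equation between morphisms needs checking, since parallel morphisms coincide.

\paragraph{The argument for 2-groups.}
Both simplifications survive one level up. Let $t:A\to G$ be the target homomorphism from the arrows of $\Gt$ to its objects. We label the morphisms of $\INN_0(\Gt)$ as
\[ [q,F]:q\to t(F)\,,\qquad q\in G,\quad F\in A\,, \]
and find that they multiply as in $G\times A$. Parallel morphisms are joined by exactly one 2-morphism, which supplies all coherence data and proves all coherence laws. Putting $q=1$, we read off the 2-crossed module
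\[ \ker t\hookrightarrow A\xrightarrow{\ t\ }G\,. \]
Its Peiffer lifting is forced, because the first map is injective. Writing $A$ as a semidirect product turns this sequence into the mapping cone.

The uniqueness of 2-morphisms is already in \cite{RS}, where it gives contractibility, and our proofs of contractibility and exactness follow the ideas used there. The saving lies in constructing the 3-group and identifying its 2-crossed module. We establish uniqueness at the outset, for every tangent 2-groupoid, and never have to compute a composite of 2-morphisms of $\INN_0(\Gt)$.

The closest later work is Roberts' note \cite{Roberts}, where a change of coordinates gives the universal bundle $WG$ of a simplicial group a componentwise product. Our labels $[q,F]$ are the globular counterpart of his. Roberts and Stevenson \cite{RSt} obtain a group structure on $WG$ from the total simplicial object functor. To deduce the present theorems from either construction one would still have to compare it with composition of automorphisms and compute the Peiffer lifting. We need no simplicial methods. Describing a 2-group by its group of arrows goes back to Loday \cite{Loday}. That Peiffer commutators themselves form a Peiffer lifting is a standard example, see for instance \cite[\S2]{AAO}; we include the verification.

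\paragraph{Plan.}
\begin{itemize}
\item Part \ref{conventions} fixes definitions, and part \ref{results} states the theorems.
\item Part \ref{inner} identifies inner automorphisms with their components.
\item Part \ref{threegroup} determines the 3-group structure.
\item Part \ref{properties} finishes the proofs.
\item Part \ref{bundles} adds a description of $\B\Gt$ as a quotient.
\end{itemize}

\section{2-Groups and 3-groups in terms of groups}
\label{conventions}

\subsection{Conventions for strict 2-groups}

A strict 2-group $\Gt$ is a category internal to groups. Let $A$ be its group of arrows, and regard its group of objects $G$ as the subgroup of identity arrows. Source and target are then retractions $s,t:A\to G$. For a Lie 2-group all these groups and maps are smooth.

The 2-groupoid $C:=\B\Gt$ has one object $\bullet$, morphisms $G$ and 2-morphisms $A$. Horizontal composition, read from right to left, is the product of $A$. We write $\circ$ for vertical composition and $\bar a$ for the vertical inverse of $a$. If $t(a)=s(b)=g$, the interchange law applied to $(bg^{-1}\cdot g)\circ(1\cdot a)$ and to $(g\cdot g^{-1}b)\circ(a\cdot1)$ gives
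\begin{equation}\label{vertical}
b\circ a=b\,g^{-1}a=a\,g^{-1}b\,.
\end{equation}
The case $g=1$ shows that the normal subgroups
\[ H:=\ker s\,,\qquad K:=\ker t \]
commute elementwise. The crossed module of $\Gt$ is $t:H\to G$ with $\act gh=ghg^{-1}$. We identify $G\ltimes H$ with $A$ by $(g,h)\mapsto hg$. These choices agree with \cite{RS}.

\subsection{Gray-groups and 2-crossed modules}
\label{gray}

By a 3-group we mean a Gray-monoid \cite{DS,GPS} with strict inverses.

\begin{definition}
A {\bf 3-group} is a strict 2-groupoid with
\begin{itemize}
\item a group structure on its objects;
\item commuting left and right actions of this group by strict 2-functors, extending the multiplication of objects;
\item for morphisms $u:q\to q'$ and $v:r\to r'$, an interchanger
\[ \Sigma_{u,v}:(ur')\circ(qv)\Rightarrow(q'v)\circ(ur)\,. \]
\end{itemize}
The interchangers must be natural in $u$ and $v$, and compatible with identities, composition and the actions.
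\end{definition}

In a 3-group, $\circ$ denotes composition of morphisms and juxtaposition denotes the actions. Every axiom on $\Sigma$ is an equation between parallel 2-morphisms. The product of morphisms is $u\otimes v:=(ur')\circ(qv)$, and likewise for 2-morphisms.

For Conduch\'e's 2-crossed modules \cite{Con84} we use the axioms of \cite{MP}.

\begin{definition}
A {\bf 2-crossed module} is a complex $L\xrightarrow{\partial_2}M\xrightarrow{\partial_1}N$ of $N$-groups, where $N$ acts on itself by conjugation, with an equivariant Peiffer lifting $\{\cdot,\cdot\}:M\times M\to L$ such that
\begin{align}
\partial_2\{m,x\}&=\act{\partial_1m}{x}\cdot mx^{-1}m^{-1}\,,\tag{P1}\\
\{\partial_2l,\partial_2l'\}&=l'\,l\,l'^{-1}l^{-1}\,,\tag{P2}\\
\{m,\partial_2l\}\{\partial_2l,m\}&=\act{\partial_1m}{l}\cdot l^{-1}\,,\tag{P3}\\
\{mm',x\}&=\act{\partial_1m}{\{m',x\}}\cdot\{m,m'xm'^{-1}\}\,,\tag{P4}\\
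\{m,xy\}&=\{m,x\}\cdot\act{mxm^{-1}}{\{m,y\}}\,.\tag{P5}
\end{align}
Here $m,m',x,y\in M$, $l,l'\in L$, and $\act ml:=\{\partial_2l,m\}\,l$.
\end{definition}

The 2-crossed module associated with a 3-group \cite{KP} is formed as follows. The group $N$ consists of the objects, $M$ of the morphisms out of $1$, and $L$ of the 2-morphisms out of $\id_1$, all under $\otimes$. The differentials take targets, and $g\in N$ acts by $g(-)g^{-1}$. For $m,x\in M$ the interchanger runs from $m\otimes x$ to $\act{\partial_1m}{x}\otimes m$. Multiplying it on the right by $(m\otimes x)^{-1}$ gives $\{m,x\}$. Thus (P1) holds by construction. We will check the other axioms directly in our case.

\subsection{The mapping cone of the identity}

The mapping cone \cite{Loday,Con03} of the identity of $t:H\to G$ is
\begin{equation}\label{cone}
H\xrightarrow{\ d_2\ }G\ltimes H\xrightarrow{\ d_1\ }G\,,\qquad
d_2(h)=(t(h),h^{-1})\,,\quad d_1(g,h)=t(h)g\,,
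\end{equation}
with $G$ acting on each factor by conjugation, and with lifting
\begin{equation}\label{conelift}
\{(g_1,h_1),(g_2,h_2)\}=h_1\cdot\act{g_1g_2g_1^{-1}}{h_1^{-1}}\,.
\end{equation}

\paragraph{Remark.}
A second convention, used for example in \cite{FMP}, replaces every Peiffer lifting by its pointwise inverse. Theorem \ref{thm2} holds in either convention. The first axiom printed in \cite{RS} belongs to the second one, whereas the lifting obtained there is (\ref{conelift}), which belongs to ours.

\section{Main results}
\label{results}

Let $\Gt$ be any strict 2-group. The following results are due to Roberts and Schreiber. The definition of $\INN_0(\Gt)$ is recalled in part \ref{inner}.

\subsection{Contractibility and the exact sequence}

As in \cite{RS}, 3-groups are \emph{equivalent} if their one-object 3-groupoids are. A sequence $X\xrightarrow{\iota}Y\xrightarrow{p}Z$ of strict 2-groupoids is \emph{short exact} if, on 2-morphisms, $\iota$ is injective, $p$ is surjective, and the image of $\iota$ consists of those which $p$ sends to identities of identity morphisms.

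\begin{theorem}\label{thm1}
Composition of automorphisms makes $\INN_0(\Gt)$ a 3-group. It is equivalent to the trivial 3-group, and smoothly so if $\Gt$ is a Lie 2-group. There is a short exact sequence of strict 2-groupoids
\[ \Gt\xrightarrow{\ \iota\ }\INN_0(\Gt)\xrightarrow{\ p\ }\B\Gt\,. \]
\end{theorem}

\subsection{The mapping cone}

\begin{theorem}\label{thm2}
The complex and lifting associated with $\INN_0(\Gt)$ form a 2-crossed module isomorphic to the mapping cone (\ref{cone}), (\ref{conelift}).
\end{theorem}

\section{Inner automorphisms}
\label{inner}

\subsection{Tangent 2-groupoids}

\begin{definition}
Let $x$ be an object of a strict 2-groupoid $D$. The {\bf tangent 2-groupoid}, or coslice, $T_xD$ has
\begin{itemize}
\item as objects, the morphisms $q$ of $D$ with source $x$;
\item as morphisms $q\to q'$, the pairs $(f,F)$ with $F:fq\Rightarrow q'$;
\item as 2-morphisms $(f,F)\Rightarrow(f',F')$, the $\lambda:f\Rightarrow f'$ with $F'\circ(\lambda q)=F$.
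\end{itemize}
Morphisms compose by $(f_2,F_2)\circ(f_1,F_1)=(f_2f_1,\,F_2\circ(f_2F_1))$, and 2-morphisms compose as in $D$.
\end{definition}

\begin{proposition}\label{unique}
In $T_xD$ any two objects are joined by a morphism, and any two parallel morphisms by exactly one 2-morphism.
\end{proposition}

\begin{proof}
Take $(q'q^{-1},\id):q\to q'$. The equation $F'\circ(\lambda q)=F$ has the unique solution $\lambda=(\bar F'\circ F)q^{-1}$.
\end{proof}

\subsection{Conjugations and their components}
\label{conjugations}

The strict automorphisms of $C=\B\Gt$, their pseudonatural transformations and the modifications of these form a 3-group $\AUT(C)$. It is part of the Gray-category of 2-categories \cite{GPS}.

A transformation $\theta:\Phi\to\Psi$ consists of $\theta_\bullet\in G$ and 2-morphisms $\theta_x:\theta_\bullet\Phi(x)\Rightarrow\Psi(x)\theta_\bullet$, natural in $x\in G$, with
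\[ \theta_1=\id\,,\qquad\theta_{xy}=(\Psi(x)\theta_y)\circ(\theta_x\Phi(y))\,. \]
It is \emph{strict} if every $\theta_x$ is an identity. A modification from $\theta$ to $\theta'$ is a 2-morphism $\mu:\theta_\bullet\Rightarrow\theta'_\bullet$ with
\begin{equation}\label{modification}
\theta'_x\circ(\mu\,\Phi(x))=(\Psi(x)\,\mu)\circ\theta_x\,.
\end{equation}
The interchanger $\Sigma_{\theta,\kappa}$ has component $\theta_{\kappa_\bullet}$, so it is an identity when $\theta$ is strict.

For $q\in G$ let $\Ad_q$ be the automorphism $a\mapsto qaq^{-1}$ of $C$, and let $\eta_q:\Id\to\Ad_q$ be the strict transformation with component $q$.

\begin{definition}
$\INN_0(\Gt)$ is the full sub-2-groupoid of $T_{\Id}\AUT(C)$ on the objects $\eta_q$. An element $g\in G$ acts on it from the left by $\Ad_g(-)$ and from the right by $(-)\Ad_g$, each followed by precomposition with $\eta_g$.
\end{definition}

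These operations send $\eta_q$ to $\eta_{gq}$ and $\eta_{qg}$. In \cite{RS} the same object is defined as $T_\bullet C$, with these operations transported along an embedding. That embedding is the inverse of the following isomorphism, and is found there too by solving (\ref{modification}).

\begin{proposition}\label{evaluation}
Evaluation at $\bullet$ is an isomorphism of strict 2-groupoids $\INN_0(\Gt)\to T_\bullet C$.
\end{proposition}

\begin{proof}
Evaluation $\AUT(C)\to C$ is a strict 2-functor, so it induces one between tangent 2-groupoids. It sends $\eta_q$ to $q$. By Proposition \ref{unique}, applied to both $\AUT(C)$ and $C$, we need only show that each $(f,F):q\to q'$ has a unique lift.

A lift is a transformation $\theta:\Ad_q\to\Ad_{q'}$ with $\theta_\bullet=f$ such that $F$ is a modification from $\kappa:=\theta\circ\eta_q$ to $\eta_{q'}$. As $\eta_q$ is invertible, we may solve for $\kappa$. We must have $\kappa_\bullet=fq$, and (\ref{modification}) is equivalent to
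\[ \kappa_x=(\Ad_{q'}(x)\bar F)\circ(Fx)\,. \]
This does define a transformation. Both factors are natural in $x$ by the interchange law, and $\kappa_1=\id$. In $(\Ad_{q'}(x)\kappa_y)\circ(\kappa_xy)$ the middle factors $\Ad_{q'}(x)Fy$ and $\Ad_{q'}(x)\bar Fy$ cancel, leaving $\kappa_{xy}$.
\end{proof}

From now on we identify $\INN_0(\Gt)$ with $T:=T_\bullet C$.

\section{The 3-group structure of $\INN_0(\Gt)$}
\label{threegroup}

\subsection{Cells and composition}

In a morphism $(f,F)$ out of $q$, the entry $f=s(F)q^{-1}$ is redundant. The morphisms of $T$ are therefore arbitrary pairs
\[ [q,F]:q\to t(F)\,,\qquad q\in G,\quad F\in A\,. \]
Among them are the $[q,q']:q\to q'$ with $q'\in G\subset A$, and $[q,q]=\id_q$. For $q'=t(F_1)$, equation (\ref{vertical}) gives $F_2\circ(f_2F_1)=F_2(f_2q')^{-1}f_2F_1$, that is,
\begin{equation}\label{composition}
[q',F_2]\circ[q,F_1]=[q,\,F_2\,q'^{-1}F_1]\,.
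\end{equation}
By Proposition \ref{unique}, a 2-morphism is just a parallel pair $[q,F]$, $[q,F']$. We denote it by $[q,F,F']$.

\subsection{Product}

\begin{proposition}\label{product}
The actions of $G$ make $T$ a 3-group, with interchangers inherited from $\AUT(C)$, and
\begin{equation}\label{actions}
g[q,F]=[gq,gF]\,,\qquad[q,F]g=[qg,Fg]\,,\qquad[q,F]\otimes[r,E]=[qr,FE]\,.
\end{equation}
If $\Gt$ is a Lie 2-group, then $T$ is a Lie 3-group.
\end{proposition}

\begin{proof}
The operation $\Ad_g(-)$ conjugates the components $q$ and $F$ by $g$, while $(-)\Ad_g$ leaves them unchanged. Precomposition with $\eta_g$ then multiplies both on the right by $g$. This proves the first two formulas. They show that the two families of 2-functors are commuting actions on objects and morphisms, and hence on 2-morphisms. By Proposition \ref{unique}, interchangers exist uniquely and satisfy every axiom. With $r'=t(E)$, equation (\ref{composition}) gives
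\[ [q,F]\otimes[r,E]=[qr',Fr']\circ[qr,qE]=[qr,FE]\,. \]

The projection $U:T\to\AUT(C)$, which takes $(f,F)$ to its lift $\theta$, respects the actions by definition. To see that the interchangers are the inherited ones, we check that $U\Sigma_{u,v}=\Sigma_{Uu,Uv}$. For $u=[q,q']$ and $v=[r,r']$ both sides are identities: the two ends of $\Sigma_{u,v}$ equal $[qr,q'r']$, and $Uu=\eta_{q'}\circ\eta_q^{-1}$ is strict. Any $u$ and $v$ are isomorphic to morphisms of this form, so the general case follows by naturality.

In the Lie case the split homomorphism $t:A\to G$ is a submersion. The cells of $T$ thus form manifolds $G$, $G\times A$ and $G\times(A\times_GA)$. Composition, inversion and the actions are smooth on morphisms by (\ref{composition}) and (\ref{actions}). All operations with values in 2-morphisms are then smooth, since a 2-morphism is the pair of its ends.
\end{proof}

\section{Properties of the 3-group}
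\label{properties}

\subsection{Contractibility}

The composite of the strict homomorphisms $1\to T\to1$ is the identity. Let $c$ be the other composite, $T\to1\to T$. We construct mutually inverse transformations between the 3-functors $\B\,\Id_T$ and $\B c$, taking the component at the unique object to be $1$.

By the definition of a tritransformation \cite{GPS}, such a transformation consists of an equivalence in $T$ for each object $q$, together with invertible 2-morphisms of $T$, with prescribed ends, expressing naturality and compatibility with product and unit. The axioms are equations between parallel 2-morphisms. For the two directions choose
\[ [q,1]:q\to1\qquad\text{and}\qquad[1,q]:1\to q\,. \]
Proposition \ref{unique} supplies the remaining data and proves the axioms. These components are inverse by (\ref{composition}), so by uniqueness both composites are identity transformations. In the Lie case the components are smooth, and each 2-morphism is smooth because its ends are. Hence $T$ is equivalent to the trivial 3-group, smoothly in the Lie case.

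\subsection{Exactness}

Regard $\Gt$ as a 2-groupoid with only identity 2-morphisms. In the notation $(f,F)$, define strict 2-functors by
\[ \iota(F:q\to q')=(1,F):q\to q'\,,\qquad p(f,F)=f\,,\qquad p(\lambda)=\lambda\,. \]
The first is injective. The second is surjective, since any $\lambda:f\Rightarrow f'$ in $C$ is a 2-morphism $(f,\lambda)\Rightarrow(f',\id)$ between morphisms $1\to f'$ of $T$. Finally, $\lambda:(f,F)\Rightarrow(f',F')$ has image $\id_1$ exactly when $f=f'=1$ and $F=F'$, that is, when it is the identity of $\iota(F)$. This completes the proof of Theorem \ref{thm1}. \qed

\subsection{The associated 2-crossed module}

For $m,x\in A$ put $a_m(x)=t(m)\,x\,t(m)^{-1}$ and $c_m(x)=mxm^{-1}$. These are two actions of $A$ on itself by automorphisms.

\begin{proposition}\label{kernel}
The complex associated with $T$ is $K\hookrightarrow A\xrightarrow{t}G$, with $G$ acting by conjugation and with lifting
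\[ \{m,x\}=a_m(x)\,c_m(x)^{-1}\,. \]
It is a 2-crossed module.
\end{proposition}

\begin{proof}
By (\ref{actions}) the morphisms $[1,F]$ form the group $A$, with $\partial_1=t$ and the conjugation action. There is one 2-morphism from $[1,1]$ to $[1,k]$ for each $k\in K$, so $\partial_2$ identifies $L$ with $K$. Now (P1) gives the stated lifting, which is visibly equivariant.

For $l\in K$ we have $a_l=\id$, so $\{l,m\}=c_m(l)\,l^{-1}$. This gives (P2), (P3) and $\act ml=c_m(l)$. Axioms (P4) and (P5) are the cancellations
\begin{align*}
\{mm',x\}&=a_m\big(a_{m'}(x)\,c_{m'}(x)^{-1}\big)\cdot a_m(c_{m'}(x))\,c_m(c_{m'}(x))^{-1}\,,\\
\{m,xy\}&=a_m(x)\,c_m(x)^{-1}\cdot c_m(x)\big(a_m(y)\,c_m(y)^{-1}\big)c_m(x)^{-1}\,.\qedhere
\end{align*}
\end{proof}

\subsubsection{Comparison with the mapping cone}

\begin{proof}[Proof of Theorem \ref{thm2}]
Under $G\ltimes H=A$ the maps in (\ref{cone}) become $d_1=t$ and $d_2(h)=h^{-1}t(h)$. Since $hg\in K$ means $g=t(h)^{-1}$, the map $d_2$ is an equivariant bijection $H\to K$. It is a homomorphism because $H$ and $K$ commute:
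\[ d_2(h)\,d_2(h')=h'^{-1}d_2(h)\,t(h')=d_2(hh')\,. \]
So (\ref{cone}) is isomorphic to the complex of Proposition \ref{kernel}.

To compare the liftings, let $m=h_1g_1$, $x=h_2g_2$ and $k=d_2(h_1)$. Then $km=h_1kg_1=t(m)$, so
\[ \{m,x\}=k\,y\,k^{-1}y^{-1}\,,\qquad y=mxm^{-1}\,. \]
As $H$ centralizes $K$, we may replace $y$ here by $s(y)=g_1g_2g_1^{-1}$. Therefore
\[ \{m,x\}=d_2\big(h_1\cdot\act{g_1g_2g_1^{-1}}{h_1^{-1}}\big)\,, \]
which is (\ref{conelift}).
\end{proof}

\section{The universal 2-bundle as a quotient}
\label{bundles}

In Segal's model $BG$ is the coset space $EG/G$, and \cite{Roberts} contains the simplicial analogue. Our coordinates give the same statement for $T$. By (\ref{actions}), the inclusion $\iota(F)=[s(F),F]$ is multiplicative.

\begin{observation}
In each dimension, the fibres of $p:\INN_0(\Gt)\to\B\Gt$ are the left cosets of the image of $\Gt$.
\end{observation}

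\begin{proof}
On objects there is one fibre and one coset. The morphisms over $f$ are the $[f^{-1},1]\otimes\iota(F)$ with $F\in A$. Write a 2-morphism of $C$ as $\lambda=kg$ with $k\in K$ and $g\in G$. By (\ref{vertical}), the condition $F'\circ(\lambda q)=F$ says that $q=g^{-1}s(F')$ and $F=kF'$. So the fibre over $\lambda$ consists of the $[g^{-1},k,1]\otimes\id_{\iota(F')}$ with $F'\in A$.
\end{proof}

\end{document}
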